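\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hto}{\xrightarrow{H}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumptions}{Assumptions}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Large Deviation Theory for Homogenized Elliptic Equations in Any Dimension}
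\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a uniformly elliptic equation in dimension $d\geq1$ whose random coefficient oscillates at scale $\eps$. We prove a large deviation principle (LDP) with speed $\eps^{-d}$ for the coefficient in the topology of $H$-convergence, and hence for the whole solution in the uniform norm. For media made of independent cells, the Gaussian corrector is shown to give the exact logarithmic tails of linear observables at all scales between $\eps^{d/2}$ and $1$, and the leading term of their rate function. Point values behave differently: for a random checkerboard in dimension $d\geq3$, a small deviation $t$ has a rate of order $|t|^d$.
\end{abstract}

\noindent\textbf{Keywords:} stochastic homogenization, large deviations, moderate deviations, $H$-convergence, relative entropy

\tableofcontents

\section{Introduction}

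A medium with random microstructure usually behaves like its homogenized limit. This paper is about the probability that it does not. Let $D\subset\R^d$ be a bounded Lipschitz domain and let $u_\eps\in H^1_0(D)$ solve
\begin{equation}\label{eq:pde}
-\nabla\cdot A_\eps\nabla u_\eps=f\quad\text{in }D,\qquad A_\eps(x)=A\Big(x,\frac x\eps,\omega\Big).
\end{equation}
Here $f=\nabla\cdot\mathbf f$ with $\mathbf f$ bounded and deterministic, which allows any $f\in L^q(D)$ with $q>d$. The matrix $A$ is uniformly elliptic and need not be symmetric. Our hypotheses (Assumptions \ref{as}) cover every stationary medium with a finite range of dependence, as well as the following two families.
\begin{enumerate}
\item[(i)] \emph{Independent cells:} $A(x,y)=\mathsf a(x,y-\lfloor y\rfloor,\theta_{\lfloor y\rfloor})$. The $\theta_k$, $k\in\Z^d$, are i.i.d.\ with law $\pi$ on a Polish space. The function $\mathsf a$ is measurable, and is continuous in $x$ uniformly in all its arguments.
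\item[(ii)] \emph{Convolved media:} $A(x,y)=\mathsf a(x,\gamma_{\lfloor y\rfloor})$ with $\gamma_k=\sum_jh_{k-j}\beta_j$. Here $h\in\ell^1(\Z^d)$, the $\beta_j$ are bounded and i.i.d., and $\mathsf a$ is uniformly continuous.
\end{enumerate}

For $d=1$, Bal, Ghanem and Langmore \cite[Theorems 4.4 and 4.5]{BGL} proved an LDP for the value $u_\eps(x_0)$ at one point, for particular media of these two kinds. Their proof writes $u_\eps(x_0)$ as a function of four integrals of $1/A_\eps$. There is no such formula when $d\geq2$. They also asked how far into the tails the Gaussian corrector remains accurate, and studied this numerically.

Much has since been learned in higher dimension. Quantitative homogenization gives upper bounds on the probability of a deviation, with optimal or nearly optimal exponents \cite{AS,GO15,AKM,AK}. Central limit theorems at scale $\eps^{d/2}$ are also known \cite{GN,GM,DGO,AKM}. The former do not identify the constant in the exponent, and the latter do not reach exponentially small probabilities. We know of no LDP for \eqref{eq:pde} when $d\ge2$, and of no result that identifies the tails throughout the intermediate range.

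Our main result is an LDP in every dimension, with no restriction on the contrast (Theorems \ref{th:ldp} and \ref{th:sol}). Informally, the probability that $A_\eps$ acts like a given coefficient $b$ is
\[
\exp\Big\{-\eps^{-d}\Big(\int_DJ(x,b(x))\,dx+o(1)\Big)\Big\},
\]
where the local cost $J(x,\cdot)$ vanishes only at the homogenized matrix $A_0(x)$. An LDP for $u_\eps$ in $C(\overline D)$ follows. Theorem 4.4 of \cite{BGL} corresponds to taking $d=1$ and evaluating at a point.

The second result answers the question about the corrector for independent cells. Let $X_\eps=\langle g,u_\eps\rangle$ be a linear observable with variance $(\sigma^2+o(1))\eps^d$, $\sigma>0$. We prove (Theorems \ref{th:corr} and \ref{th:mdp}) that
\[
\log P[X_\eps-\E X_\eps\geq t]\sim-\frac{t^2}{2\sigma^2\eps^d}\qquad\text{on the whole range }\eps^{d/2}\ll t\ll1,
\]
and that the rate function of $X_\eps$ is asymptotic to $t^2/(2\sigma^2)$ near its zero. For point values of a checkerboard in dimension $d\geq3$, the rate function is instead of order $|t|^d$ (Theorem \ref{th:point}).

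We assume uniform ellipticity throughout. The one-dimensional convolved media without uniform bounds that are allowed in \cite[Theorem 4.5]{BGL} are therefore not covered. For $d\geq2$ the cost $J$ is given by a limit or by a variational formula, and not in closed form.

Several ideas come from earlier work. Volume-order large deviations were obtained by tiling with small boxes in first-passage percolation \cite{BGS,DT,Ve}. The integral rate function found by Verges \cite{Ve} for the random metric is the closest analogue of ours. Our cube error $\cE_K$ is a least-squares variant of the subadditive quantities of \cite{DMM,AS,AKM}. Lemma \ref{le:cz} is a large-scale Calder\'on--Zygmund estimate in the manner of \cite{CP,AD}, proved with the stopping argument of \cite{AM}. We also use single-cell sensitivity as in \cite{GO11}, the Herbst argument \cite{BLM}, and a resampling interpolation related to \cite{Ch}. The ingredient that carries these tools across the whole intermediate range is Lemma \ref{le:tail}, a gradient bound valid under \emph{every} law of small relative entropy.

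Section \ref{s:local} contains the deterministic tools. Section \ref{s:hom} states the homogenization and corrector results. The LDP is proved in section \ref{s:ldp} and compared with its Gaussian approximation in section \ref{s:approx}. Section \ref{s:model} treats two model problems. The proof of the corrector theorem is in section \ref{s:proof}.

\section{Local expansion of the solution}\label{s:local}

Fix $0<\nu_1\leq\nu_2$. All coefficients take values in
\[
\cM:=\{M\in\R^{d\times d}:\ p\cdot Mp\geq\nu_1|p|^2,\ \ |Mp|^2\leq\nu_2\,p\cdot Mp\ \text{ for all }p\}.
\]
This set is compact, convex and stable under transposition. Matrices carry the Frobenius norm. Cubes are open with sides parallel to the axes, and $x_K$ is the center of a cube $K$. We write
\[
\|w\|_U:=\Big(\frac1{|U|}\int_U|w|^2\Big)^{1/2},
\]
while $\|\cdot\|_{L^2}$ is not normalized. In this section constants depend only on $d,\nu_1,\nu_2$.

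\subsection{$H$-convergence}

For a bounded open set $U$, let $\cX(U)$ be the set of measurable maps $U\to\cM$, up to null sets. One writes $a_n\Hto b$ if, for each right hand side in $H^{-1}(U)$, the Dirichlet solutions for $a_n$ converge weakly in $H^1_0$ to the solution for $b$, and their fluxes converge weakly in $L^2$ to its flux. We use the following results of Murat and Tartar \cite{Ta,JKO}.
\begin{enumerate}
\item[(H1)] $H$-convergence is convergence in a metric that makes $\cX(U)$ compact. It follows from $L^2$ convergence. It is preserved by transposition and by restriction to open subsets.
\item[(H2)] If $a_n\Hto b$, $w_n\rightharpoonup w$ in $H^1(U)$, and $\nabla\cdot a_n\nabla w_n$ is precompact in $H^{-1}_{\rm loc}(U)$, then $a_n\nabla w_n\rightharpoonup b\nabla w$ in $L^2(U)$.
\item[(H3)] (Div-curl lemma.) If $w_n\rightharpoonup w$ in $H^1$, $q_n\rightharpoonup q$ in $L^2$, and $\nabla\cdot q_n$ is precompact in $H^{-1}_{\rm loc}$, then $q_n\cdot\nabla w_n\to q\cdot\nabla w$ as distributions.
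\end{enumerate}
For $b\in\cX(D)$, we denote by $u_b$ the solution of \eqref{eq:pde} with coefficient $b$.

\subsection{The error on a cube}

For a cube $K$, let $\mathcal S(K)$ be the orthogonal complement of $\nabla H^1(K)$ in $L^2(K;\R^d)$. Its elements have mean zero, and their extensions by zero are divergence free in $\R^d$.

\begin{definition}
A pair $(W,G)$ of matrix fields is \emph{admissible} on $K$ if the columns of $W-\Id$ lie in $\nabla H^1_0(K)$ and those of $G$ lie in $\mathcal S(K)$. For $a\in\cX(K)$ and $M\in\cM$, set
\[
\cE_K(a,M):=\min\{\|aW-M-G\|_K:\ (W,G)\text{ admissible}\}.
\]
\end{definition}

\begin{lemma}\label{le:E}
\begin{enumerate}
\item[(a)] The optimal pair exists, is unique, and is Lipschitz in $(a,M)\in L^\infty\times\cM$. It satisfies $\|W\|_K+\|G\|_K+\cE_K(a,M)\leq C$.
\item[(b)] $|\cE_K(a,M)-\cE_K(a',M')|\leq C\|a-a'\|_{L^\infty}+|M-M'|$.
\item[(c)] If $K_j\subset K$ are finitely many disjoint cubes, then
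\[
|K|\,\cE_K(a,M)^2\leq\sum_j|K_j|\,\cE_{K_j}(a,M)^2+C\Big|K\setminus\bigcup_jK_j\Big|.
\]
\item[(d)] $|M-M'|\leq C\big(\cE_K(a,M)+\cE_K(a,M')\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ have columns in $\nabla H^1_0(K)$, let $G$ have columns in $\mathcal S(K)$, and let $N$ be constant. These three fields are mutually orthogonal. Pairing $aZ-G-N$ with $Z$ bounds first $Z$ and then $G+N$, so
\begin{equation}\label{eq:coerc}
\|Z\|_K+\|G\|_K+|N|\leq C\|aZ-G-N\|_K.
\end{equation}
The normal equations of the least-squares problem are thus uniformly coercive, which gives (a). For (b), use the optimal pair of one problem in the other. For (c), glue the optimal pairs and use $(\Id,0)$ on the rest of $K$. For (d), apply \eqref{eq:coerc} to the difference of the two optimal pairs, with $N=M-M'$.
\end{proof}

The next two lemmas show that $\cE$ detects $H$-convergence. Part (b) of the first is the expansion $\nabla u_\eps\approx W\nabla u_0$.

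\begin{lemma}\label{le:glue}
Let $a_n,b\in\cX(U)$. Let $\mathcal P_n$ be finite families of disjoint cubes in $U$ such that the largest side and the uncovered volume tend to zero. For $K\in\mathcal P_n$, let $M_K\in\cM$ and let $(W_K,G_K)$ be admissible. Assume that
\[
\sum_{K\in\mathcal P_n}|K|\,\|a_nW_K-M_K-G_K\|_K^2\to0,\qquad\sum_{K\in\mathcal P_n}M_K\one_K\to b\ \text{ in }L^2(U).
\]
Let $(W_n,G_n)$ equal $(W_K,G_K)$ on each $K$ and $(\Id,0)$ elsewhere.
\begin{enumerate}
\item[(a)] $a_n\Hto b$.
\item[(b)] Let $w_n\rightharpoonup w$ in $H^1(U)$, with $\nabla\cdot a_n\nabla w_n$ precompact in $H^{-1}_{\rm loc}(V)$ for an open $V\subset U$. Let $\chi\geq0$ be smooth and bounded, and suppose that $\int\chi\,a_n\nabla w_n\cdot\nabla w_n\to\int\chi\,b\nabla w\cdot\nabla w$. Then for all $\zeta\in C_c^\infty(V;\R^d)$,
\[
\limsup_n\int_U\chi|\nabla w_n-W_n\zeta|^2\leq\frac{\nu_2}{\nu_1}\int_U\chi|\nabla w-\zeta|^2.
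\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coerc}, $W_n-\Id$ and $G_n$ are bounded in $L^2$. They have mean zero on each cube, so they tend weakly to zero. The columns of $W_n-\Id$ are gradients of $H_0^1(U)$ functions, those of $G_n$ are divergence free, and $a_nW_n-G_n\to b$ in $L^2$. Hence $a_nW_n\rightharpoonup b$, and its divergence converges in $H^{-1}$. By (H2), every $H$-limit point of $a_n$ equals $b$. With (H1) this proves (a).

For (b), expand $\int\chi\,a_n(\nabla w_n-W_n\zeta)\cdot(\nabla w_n-W_n\zeta)$. The three terms containing $\zeta$ converge by (H3), and the fourth by hypothesis. The limit is $\int\chi\,b(\nabla w-\zeta)\cdot(\nabla w-\zeta)$.
\end{proof}

\begin{lemma}\label{le:conv}
If $a_n\Hto b$ on a cube $K$, then $\limsup_n\cE_K(a_n,M)\leq C_0\|b-M\|_K$ for all $M\in\cM$.
\end{lemma}

\begin{proof}
Fix a coordinate vector $p$. Let $v_n\in p\cdot x+H^1_0(K)$ be $a_n$-harmonic. Let $w_n\in H^1(K)$ be the mean zero solution of the Neumann problem $a_n\nabla w_n-Mp\in\mathcal S(K)$. We take $\nabla v_n$ and $a_n\nabla w_n-Mp$ as columns of an admissible pair. The corresponding column of the residual is $a_n\nabla z_n$, where $z_n=v_n-w_n$. By (H2), $v_n$ and $w_n$ converge weakly, with their fluxes, to the solutions $v$ and $w$ of the same problems for $b$. Put $z=v-w$. We claim that
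\begin{equation}\label{eq:energy}
\int_Ka_n\nabla z_n\cdot\nabla z_n\to\int_Kb\nabla z\cdot\nabla z.
\end{equation}

First, $\int a_n\nabla w_n\cdot\nabla z_n=\int Mp\cdot\nabla z_n\to\int b\nabla w\cdot\nabla z$. Next, the nonnegative densities $a_n\nabla v_n\cdot\nabla v_n$ converge to $b\nabla v\cdot\nabla v$ as distributions, by (H3). Their total masses $\int a_n\nabla v_n\cdot p$ converge to the mass of the limit. So $\limsup_n\int|\nabla v_n|^2$ over a boundary layer tends to zero with the width of the layer. Using Cauchy--Schwarz in the layer and (H3) inside, we get $\int a_n\nabla v_n\cdot\nabla z_n\to\int b\nabla v\cdot\nabla z$. This proves \eqref{eq:energy}.

Finally, the energy estimates for $v-p\cdot x$ and $w-p\cdot x$ give $\|\nabla v-p\|_K+\|\nabla w-p\|_K\leq C\|b-M\|_K$.
\end{proof}

\section{Homogenization and Gaussian corrector}\label{s:hom}

\begin{assumptions}\label{as}
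The field $A:\R^d\times\R^d\times\Omega\to\cM$ is measurable and satisfies the following.
\begin{enumerate}
\item[(A1)] $|A(x,y)-A(x',y)|\leq\varpi(|x-x'|)$ for a deterministic nondecreasing $\varpi$ with $\varpi(0+)=0$.
\item[(A2)] For each $x$, the field $A(x,\cdot)$ is stationary and ergodic under shifts by $\Z^d$.
\item[(A3)] For each $\eta>0$ there are an integer $R\geq1$ and a measurable $\cM$-valued field $A^\eta$, with $|A-A^\eta|\leq\eta$, whose restrictions to $\R^d\times U$ and $\R^d\times V$ are independent whenever $\dist(U,V)\geq R$.
\end{enumerate}
\end{assumptions}
These assumptions are in force from now on. They hold for $A^T$ as well. For convolved media, (A3) is obtained by truncating $h$. A coarse-scale random parameter, such as the vector $\xi$ of \cite{BGL}, can be included by conditioning on it.

\subsection{Homogenization}

By (A2) and the theorem of Kozlov and Papanicolaou--Varadhan (see \cite{JKO} or \cite[Chapter 1]{AK}), for each $x$ there is a deterministic $A_0(x)\in\cM$ such that $A(x,\cdot/\eps)\Hto A_0(x)$ almost surely on bounded sets. We put $u_0:=u_{A_0}$.

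For $L\in\mathbb N$ let $Q_L=(0,L)^d$ and $\cE_L(x,M):=\cE_{Q_L}(A(x,\cdot),M)$. By a \emph{lattice cube} we mean a cube $K=\eps(z+Q_L)$ with $z\in\Z^d$. On such a cube, $\cE_K(A(x,\cdot/\eps),M)$ has the law of $\cE_L(x,M)$. Lemma \ref{le:E}(b) gives
\begin{equation}\label{eq:lip}
|\cE_L(x,M)-\cE_L(x',M')|\leq C\varpi(|x-x'|)+|M-M'|.
\end{equation}
Bounds of the following kind are known in much sharper forms \cite{AKM,AK}. We include the short proof under our assumptions.

\begin{proposition}\label{pr:hom}
We have $|A_0(x)-A_0(x')|\leq C\varpi(|x-x'|)$. For each $\delta>0$ and each compact set of points $x$, there are $c>0$ and $L_0$ such that, on that set,
\[
P[\cE_L(x,A_0(x))\geq\delta]\leq e^{-cL^d}\qquad(L\geq L_0).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{le:conv}, $\cE_L(x,A_0(x))\to0$ almost surely. The first claim follows from this, \eqref{eq:lip} and Lemma \ref{le:E}(d). By \eqref{eq:lip} and a finite cover, it is enough to prove the second for one $x$.

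Take $\eta$, $R$ as in (A3), and an integer $l\geq R/\eta^2$ with $\E\,\cE_l(x,A_0(x))^2\leq\eta^2$. Pack $Q_L$ with the translates $K$ of $Q_l$ by $(l+R)\Z^d$. For large $L$, Lemma \ref{le:E}(b,c) bounds $\cE_L(x,A_0(x))^2$ by $C\eta^2$ plus twice the average of the variables $\cE_K(A^\eta(x,\cdot),A_0(x))^2$. These are independent and bounded, with means at most $C\eta^2$. Take $\eta$ small compared with $\delta$ and apply Hoeffding's inequality.
\end{proof}

\subsection{Gaussian corrector}

Let $g=\nabla\cdot\mathbf g$ with $\mathbf g$ bounded, and set
\[
X_\eps:=\langle g,u_\eps\rangle,\qquad\Lambda_\eps(\lambda):=\eps^d\log\E\exp\big\{\lambda\eps^{-d}(X_\eps-\E X_\eps)\big\}.
\]

\begin{theorem}\label{th:corr}
Suppose that the medium has independent cells and that $D$ is of class $C^1$.
\begin{enumerate}
\item[(a)] There are $C$ and $\eps_0>0$ such that $\Lambda_\eps(\lambda)\leq C\lambda^2$ for all $\lambda\in\R$ and $\eps\leq\eps_0$.
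\item[(b)] The limit $\sigma^2:=\lim_{\eps\to0}\eps^{-d}\Var X_\eps$ exists, and
\[
\lim_{(\eps,\lambda)\to(0,0)}\frac{\Lambda_\eps(\lambda)}{\lambda^2}=\frac{\sigma^2}2,
\]
with no relation imposed between $\eps$ and $\lambda\neq0$.
\end{enumerate}
The constants in (a) depend only on $d,\nu_1,\nu_2,D,\varpi$, bounds for $\mathbf f$ and $\mathbf g$, and the constants of Proposition \ref{pr:hom} for $A$ and $A^T$.
\end{theorem}

The proof is in section \ref{s:proof} and does not use sections \ref{s:ldp}--\ref{s:model}.

\begin{remark}
Taking $\lambda$ proportional to $\eps^{d/2}$ gives $\eps^{-d/2}(X_\eps-\E X_\eps)\to\mathcal N(0,\sigma^2)$ in law. So $\sigma^2$ is the variance of the Gaussian corrector. This special case and part (a) are close to the known results cited in the introduction. What is new is that (b) holds however slowly $\lambda$ tends to zero.
\end{remark}

\section{Large deviations}\label{s:ldp}

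\subsection{Basic definitions}

\begin{definition}
Random elements $Z_\eps$ of a metric space satisfy an LDP with speed $s_\eps\to\infty$ and good rate function $I\geq0$ if the sublevel sets of $I$ are compact and, for each Borel set $\Gamma$,
\[
-\inf_{\Gamma^\circ}I\leq\liminf_{\eps\to0}\frac{\log P[Z_\eps\in\Gamma]}{s_\eps}\leq\limsup_{\eps\to0}\frac{\log P[Z_\eps\in\Gamma]}{s_\eps}\leq-\inf_{\overline\Gamma}I.
\]
\end{definition}

We need two facts from \cite{DZ}. By the contraction principle, a continuous image $\Phi(Z_\eps)$ then satisfies an LDP with good rate function $y\mapsto\inf_{\Phi^{-1}\{y\}}I$. By the G\"artner--Ellis theorem, if $Z_\eps$ is real, $\sigma>0$, and $s_\eps^{-1}\log\E e^{s_\eps\lambda Z_\eps}\to\sigma^2\lambda^2/2$ for all $\lambda$, then $Z_\eps$ satisfies an LDP with rate function $z^2/(2\sigma^2)$.

\begin{definition}[Local cost]
For $x\in\R^d$ and $M\in\cM$, set
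\[
J_\delta(x,M):=\liminf_{L\to\infty}\frac{-\log P[\cE_L(x,M)<\delta]}{L^d},\qquad J(x,M):=\sup_{\delta>0}J_\delta(x,M).
\]
\end{definition}

The functions $J_\delta$ take values in $[0,\infty]$ and increase as $\delta$ decreases. By \eqref{eq:lip} they are Borel, and for $\delta<\delta'$,
\begin{equation}\label{eq:Jlsc}
J_\delta(x',M')\geq J_{\delta'}(x,M)\quad\text{for all }(x',M')\text{ close enough to }(x,M).
\end{equation}
Hence $J$ is lower semicontinuous. Moreover,
\begin{equation}\label{eq:zero}
J(x,M)=0\iff M=A_0(x).
\end{equation}
Indeed, Proposition \ref{pr:hom} gives $J(x,A_0(x))=0$. If $M\neq A_0(x)$ and $\delta$ is small, then $\cE_L(x,M)<\delta$ forces $\cE_L(x,A_0(x))\geq\delta$ by Lemma \ref{le:E}(d), and the same proposition gives $J_\delta(x,M)>0$.

\subsection{Large deviations for $A_\eps$}

\begin{theorem}\label{th:ldp}
Under Assumptions \ref{as}, and in every dimension, $A_\eps$ satisfies an LDP in $\cX(D)$, equipped with $H$-convergence, with speed $\eps^{-d}$ and good rate function
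\[
I(b):=\int_DJ(x,b(x))\,dx.
\]
The only zero of $I$ is $A_0$.
\end{theorem}

\begin{proof}
With suprema over the open neighborhoods $O$ of $b$, put
\begin{align*}
\underline I(b)&:=\sup_O\liminf_{\eps\to0}\big(-\eps^d\log P[A_\eps\in O]\big),\\
\overline I(b)&:=\sup_O\limsup_{\eps\to0}\big(-\eps^d\log P[A_\eps\in O]\big).
\end{align*}
It suffices to show $\overline I\leq I\leq\underline I$. The three functions are then equal, and $\underline I$ is lower semicontinuous by its definition. The bound for open sets is immediate, and the bound for closed sets follows from a finite cover, because $\cX(D)$ is compact. The last statement of the theorem is \eqref{eq:zero}.

Let $\mathcal D_n$ be the family of dyadic cubes of side $2^{-n}$ contained in $D$, and let $b_Q$ be the mean of $b$ on $Q$.

\medskip\noindent\emph{Step 1: $\underline I\geq I$.}
Fix $\delta\in(0,1/2)$. For $Q\in\mathcal D_n$ let $Q'$ be the concentric cube of volume $(1-\delta)|Q|$. Call $Q$ \emph{regular} if $C_0\|b-b_Q\|_{Q'}<\delta$. By Lemma \ref{le:conv} and (H1), $b$ has a neighborhood $O$ such that $\cE_{Q'}(a,b_Q)<\delta$ for all $a\in O$ and all regular $Q$.

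Enclose each $Q'$ in a lattice cube $K_Q$ whose side $\eps L$ exceeds that of $Q'$ by at most $2\eps$. As $\eps\to0$, the $K_Q$ lie in their cubes $Q$ and stay a fixed distance apart. If $\eps$ is small and $A_\eps\in O$, Lemma \ref{le:E}(c) gives $\cE_{K_Q}(A_\eps,b_Q)<2\delta$ for regular $Q$. Take $n$ large and $\eta$ small, depending on $\delta$. Lemma \ref{le:E}(b) then gives
\[
\cE_{K_Q}\big(A^\eta(x_Q,\cdot/\eps),b_Q\big)<3\delta\qquad\text{for all regular }Q.
\]
For small $\eps$ these events are independent, by (A3). By Lemma \ref{le:E}(b) again, each has probability at most $P[\cE_L(x_Q,b_Q)<4\delta]$. Since $(\eps L)^d\to(1-\delta)|Q|$,
\[
\underline I(b)\geq(1-\delta)\sum_{Q\in\mathcal D_n\text{ regular}}|Q|\,J_{4\delta}(x_Q,b_Q).
\]
By Lebesgue's differentiation theorem, for almost every $x$ the cube $Q\in\mathcal D_n$ containing $x$ is regular for large $n$, and $(x_Q,b_Q)\to(x,b(x))$. So \eqref{eq:Jlsc} and Fatou's lemma give $\underline I(b)\geq(1-\delta)\int_DJ_{5\delta}(x,b(x))\,dx$. Let $\delta\to0$ and use monotone convergence.

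\medskip\noindent\emph{Step 2: $\overline I\leq I$.}
Assume $I(b)<\infty$. Define $\alpha_n>0$ by $\alpha_n^2=n^{-1}+\sum_{Q\in\mathcal D_n}\int_Q|b-b_Q|^2$, so that $\alpha_n\to0$. In each $Q$ choose a point $y_Q$ at which $J(x,b(x))+\alpha_n^{-1}|b(x)-b_Q|^2$ is at most its mean over $Q$. With $M_Q=b(y_Q)$ we get
\begin{equation}\label{eq:sample}
\sum_Q|Q|\,J(y_Q,M_Q)+\alpha_n^{-1}\sum_Q|Q|\,|M_Q-b_Q|^2\leq I(b)+\alpha_n.
\end{equation}
In particular $\sum_QM_Q\one_Q\to b$ in $L^2(D)$.

Take $\eta=1/n$ and the corresponding $R$ in (A3). By the definition of $J$ there are integers $L_Q\geq nR$ with
\begin{equation}\label{eq:onebox}
P[\cE_{L_Q}(y_Q,M_Q)<1/n]\geq\exp\big\{-L_Q^d\,(J(y_Q,M_Q)+1/n)\big\}.
\end{equation}
Consider the cubes $K=\eps(z+Q_{L_Q})$, $z\in(L_Q+R)\Z^d$, that lie in $Q$ at distance at least $\eps R$ from $\partial Q$. There are at most $|Q|(\eps L_Q)^{-d}$ of them. For $\eps$ below some $\eps_n>0$, they cover all but a fraction $2d/n$ of each $Q$. Let $E_{n,\eps}$ be the event that
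\[
\cE_K\big(A^\eta(y_Q,\cdot/\eps),M_Q\big)\leq(C+1)/n\quad\text{for all $Q$ and all such }K\subset Q,
\]
with $C$ from Lemma \ref{le:E}(b). The conditions for different $K$ are independent, and each has at least the probability in \eqref{eq:onebox}. By \eqref{eq:sample},
\[
-\eps^d\log P[E_{n,\eps}]\leq I(b)+\alpha_n+|D|/n.
\]

On $E_{n,\eps}$ we have $\cE_K(A_\eps,M_Q)\leq C'/n+C'\varpi(\sqrt d\,2^{-n})$ for all these cubes. Let $O$ be a neighborhood of $b$. For all large $n$ and all $\eps<\eps_n$, the event $E_{n,\eps}$ implies $A_\eps\in O$. Otherwise there would be a sequence of coefficients outside $O$ that satisfies the hypotheses of Lemma \ref{le:glue}, contradicting its part (a). Letting $n\to\infty$ gives $\overline I(b)\leq I(b)$.
\end{proof}

\subsection{Large deviations for $u_\eps$}

\begin{theorem}\label{th:sol}
Under Assumptions \ref{as}, the following LDPs hold with speed $\eps^{-d}$.
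\begin{enumerate}
\item[(a)] $u_\eps$ satisfies an LDP in $C(\overline D)$ with good rate function
\[
I_u(w):=\inf\Big\{\int_DJ(x,b(x))\,dx:\ b\in\cX(D),\ u_b=w\Big\}.
\]
\item[(b)] Let $X:\cX(D)\to\R$ be continuous, for instance $X(b)=u_b(x_0)$, $\max u_b$ or $\langle g,u_b\rangle$. Then $X(A_\eps)$ satisfies an LDP with good rate function $I_X(\ell):=\inf\{I(b):X(b)=\ell\}$. This function vanishes only at $X_0:=X(A_0)$. It is nonincreasing to the left of $X_0$ and nondecreasing to the right. For all but countably many $\ell>X_0$,
\[
\lim_{\eps\to0}\eps^d\log P[X(A_\eps)\geq\ell]=-I_X(\ell).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By the De Giorgi--Nash estimates \cite[Chapter 8]{GT}, the functions $u_b$ are bounded in a H\"older space on $\overline D$, uniformly in $b$. So $b\mapsto u_b$ is continuous from $\cX(D)$ to $C(\overline D)$. Both LDPs follow from the contraction principle. Finite infima are attained by compactness, so $I_X$ vanishes only at $X_0$.

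Given $b$, let $b_s$ equal $b$ on $\{x_1<s\}$ and $A_0$ elsewhere. This path joins $A_0$ to $b$. It is continuous in $L^2$, hence in $\cX(D)$, and $I(b_s)\leq I(b)$. The monotonicity of $I_X$ follows from the intermediate value theorem. The last formula then holds wherever $I_X$ is right continuous.
\end{proof}

\subsection{An entropy formula for independent cells}

Write $\Ent(\mu|\mu')=\int\log(d\mu/d\mu')\,d\mu$ for relative entropy. It satisfies
\begin{equation}\label{eq:ent}
\E_\mu\Psi\leq\Ent(\mu|\mu')+\log\E_{\mu'}e^\Psi
\end{equation}
for bounded $\Psi$. Let $\mu$ be any joint law for the $L^d$ cell variables in $Q_L$. Fill space with independent blocks of law $\mu$, and call $A_0^\mu(x)$ the homogenized matrix of the resulting medium. The next formula says that $J(x,M)$ is the least entropy per cell needed to move the homogenized matrix to $M$.

\begin{proposition}\label{pr:entropy}
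For independent cells,
\[
J(x,M)=\lim_{\delta\to0}\ \inf\big\{L^{-d}\Ent(\mu|\pi^{\otimes L^d}):\ L\in\mathbb N,\ |A_0^\mu(x)-M|\leq\delta\big\}.
\]
\end{proposition}

\begin{proof}
Under the block law $P^\mu$, the event $E_n=\{\cE_{nL}(x,A^\mu_0(x))<\delta\}$ has probability tending to one, by Lemma \ref{le:conv}. If $\mu$ has finite entropy, \eqref{eq:ent} gives
\[
P^\mu[E_n]\log(1/P[E_n])\leq n^d\Ent(\mu|\pi^{\otimes L^d})+\log2.
\]
Hence $J(x,A^\mu_0(x))\leq L^{-d}\Ent(\mu|\pi^{\otimes L^d})$. Lower semicontinuity of $J$ gives ``$\leq$''.

Conversely, let $\mu$ be the product law conditioned on $\cE_L(x,M)<\delta$, when this event has positive probability. Its entropy is $-\log P[\cE_L(x,M)<\delta]$. By Lemma \ref{le:E}(c), $\cE_{nL}(x,M)\leq\delta$ holds $P^\mu$-almost surely for all $n$. So $|A_0^\mu(x)-M|\leq C\delta$ by Lemma \ref{le:E}(d). This gives ``$\geq$''.
\end{proof}

\section{LDP approximations}\label{s:approx}

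\subsection{The range of the Gaussian approximation}

In \cite[Section 4.1]{BGL} the corrector is assessed by comparing its quadratic rate with the true rate function. The two agree to leading order, and they do so at every intermediate scale.

\begin{theorem}\label{th:mdp}
In the setting of Theorem \ref{th:corr}, suppose $\sigma>0$, and let $X(b)=\langle g,u_b\rangle$.
\begin{enumerate}
\item[(a)] If $t_\eps\to0$ and $t_\eps\eps^{-d/2}\to\infty$, then $(X_\eps-\E X_\eps)/t_\eps$ satisfies an LDP with speed $t_\eps^2\eps^{-d}$ and rate function $z^2/(2\sigma^2)$.
\item[(b)] $I_X(X_0+t)=(1+o(1))\,t^2/(2\sigma^2)$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The normalized logarithmic moment generating function in (a) is $t_\eps^{-2}\Lambda_\eps(\lambda t_\eps)$. It tends to $\sigma^2\lambda^2/2$ by Theorem \ref{th:corr}(b), and the G\"artner--Ellis theorem applies.

For $t>0$ put $S(\eps,t)=-\eps^d\log P[X_\eps-\E X_\eps\geq t]$. The argument for (a) works along any sequence. So $S(\eps,t)/t^2\to1/(2\sigma^2)$ as $t$ and $\eps^{d/2}/t$ tend to zero. Since $X_\eps$ is bounded, Theorem \ref{th:sol}(b) gives $\E X_\eps\to X_0$. For $\alpha\in(0,1)$ the same theorem, with the monotonicity of $I_X$, gives
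\[
\limsup_{\eps\to0}S(\eps,(1-\alpha)t)\leq I_X(X_0+t)\leq\liminf_{\eps\to0}S(\eps,(1+\alpha)t).
\]
Divide by $t^2$, let $t\to0$, and then let $\alpha\to0$. For $t<0$ replace $g$ by $-g$.
\end{proof}

\subsection{A quadratic lower bound for the local cost}

\begin{proposition}\label{pr:quad}
For independent cells there is $c>0$ such that $J(x,M)\geq c|M-A_0(x)|^2$ for all $x\in\overline D$ and $M\in\cM$.
\end{proposition}

\begin{proof}
Fix $x_*\in\overline D$ and put $M_0=A_0(x_*)$. Consider the frozen medium $A(x_*,\cdot/\eps)$ on the unit ball $B_1$. Let $p,q$ be coordinate vectors and let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Take
\[
f=-\nabla\cdot M_0\nabla(\chi\,p\cdot x),\qquad g=-\nabla\cdot M_0^T\nabla(\chi\,q\cdot x),
\]
so that $u_0=\chi\,p\cdot x$. Theorem \ref{th:corr}(a) gives $P[|X_\eps-\E X_\eps|\geq t]\leq2\exp(-ct^2\eps^{-d})$, with $c$ independent of $x_*$. The lower bound in Theorem \ref{th:ldp} then implies $I(b)\geq c\langle g,u_b-u_0\rangle^2$ for all $b$.

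Let $b=M$ on $B_{1/2}$ and $b=M_0$ elsewhere. Then $I(b)=|B_{1/2}|J(x_*,M)$ and $\|\nabla(u_b-u_0)\|_{L^2}\leq C|M-M_0|$. Hence
\begin{align*}
\langle g,u_b-u_0\rangle&=-\int_{B_{1/2}}q\cdot(M-M_0)\nabla u_b\\
&=-|B_{1/2}|\,q\cdot(M-M_0)p+O(|M-M_0|^2).
\end{align*}
Choosing the largest entry of $M-M_0$ proves the claim when $|M-M_0|$ is below a fixed constant. The remaining pairs $(x_*,M)$ form a compact set, on which $J$ is positive and lower semicontinuous.
\end{proof}

\section{Model problems}\label{s:model}

\subsection{One-dimensional media}

Let $D=(0,1)$ and let the cells be independent. If $\bar a$ is the harmonic mean of $a$ on an interval $K$, the pair $(\bar a/a,0)$ shows that $\cE_K(a,\bar a)=0$. By Lemma \ref{le:E}(b,d), $\cE_K(a,M)$ is therefore comparable to $|M-\bar a|$. Cram\'er's theorem \cite{DZ} now gives $J(x,M)=\Lambda_x^*(1/M)$, where
\[
\Lambda^*_x(\gamma):=\sup_{\lambda\in\R}\Big[\lambda\gamma-\log\E\exp\Big(\lambda\int_0^1\frac{dy}{A(x,y)}\Big)\Big].
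\]
Since $u_b'=(c-\mathbf f)/b$ for a constant $c$, the rate of a path $w\in H_0^1(0,1)$ is
\[
I_u(w)=\inf\Big\{\int_0^1\Lambda_x^*(\gamma(x))\,dx:\ c\in\R,\ w'=(c-\mathbf f)\gamma\Big\}.
\]
For the medium of \cite[Theorem 4.4]{BGL}, minimizing over $w(x_0)=\ell$ returns the rate function found there, because rate functions are unique. In dimension one $\delta_{x_0}$ is the derivative of a bounded function, so Theorem \ref{th:mdp} applies to $u_\eps(x_0)$.

\subsection{The random checkerboard}

The $d$-dimensional version of the medium in \cite[Theorem 4.4]{BGL} is
\begin{equation}\label{eq:checker}
A(x,y)=\big(a_*(x)+\theta_{\lfloor y\rfloor}\big)\Id\in\cM,
\end{equation}
with $a_*$ uniformly continuous and $\theta_k$ real, i.i.d.\ and not constant. Remark \ref{re:pos} shows that $\sigma>0$ for the observable $g=f\neq0$, whose rate function is thus asymptotically quadratic. Point values are cheaper to move.

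\begin{theorem}\label{th:point}
Let $d\geq3$ and let $A$ be given by \eqref{eq:checker}. Suppose that $\nabla u_0$ is bounded in $D$, and is continuous and nonzero at $x_0\in D$. Let $I_{x_0}$ be the rate function of $u_\eps(x_0)$. There are $c,C>0$ such that, for all small $|t|$,
\[
c|t|^d\leq I_{x_0}(u_0(x_0)+t)\leq C|t|^d.
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} The function $w=u_b-u_0$ solves $-\nabla\cdot b\nabla w=\nabla\cdot\mathbf h$ with $\mathbf h=(b-A_0)\nabla u_0$. We have $|\mathbf h|\leq C$, and $\|\mathbf h\|_{L^2}^2\leq CI(b)$ by Proposition \ref{pr:quad}. The energy and Sobolev inequalities give $\|w\|_{L^{2d/(d-2)}}\leq CI(b)^{1/2}$. By the local maximum estimate \cite[Theorem 8.17]{GT}, for $r$ below some $r_0>0$,
\[
|w(x_0)|\leq C\big(\|w\|_{B_r(x_0)}+r\|\mathbf h\|_{L^\infty}\big)\leq C\big(r^{1-d/2}I(b)^{1/2}+r\big).
\]
If $0<I(b)<r_0^d$, take $r=I(b)^{1/d}$. This yields $I(b)\geq\min(r_0^d,c|w(x_0)|^d)$ for every $b$.

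\emph{Upper bound.} Choose $\vartheta>\E\theta_0$ with $P[\theta_0\geq\vartheta]>0$. Let $A_1(x)$ be the homogenized matrix when every cell is conditioned on $\theta_k\geq\vartheta$. By Proposition \ref{pr:entropy}, $J(x,A_1(x))\leq-\log P[\theta_0\geq\vartheta]$. A symmetric homogenized matrix is at most the arithmetic mean of the coefficient \cite{JKO}, so
\[
A_1\geq(a_*+\vartheta)\Id>(a_*+\E\theta_0)\Id\geq A_0.
\]
Thus $p:=(A_1-A_0)(x_0)\nabla u_0(x_0)\neq0$.

Fix $y_0\in\R^d$. Let $b_r=A_1$ on $B_r(x_0-ry_0)$ and $b_r=A_0$ elsewhere, so that $I(b_r)\leq Cr^d$. Put $w_r(y)=r^{-1}(u_{b_r}-u_0)(x_0+r(y-y_0))$. By the energy estimate, $\nabla w_r$ is bounded in $L^2(\R^d)$, so $w_r$ is bounded in $L^{2d/(d-2)}(\R^d)$. By the De Giorgi--Nash estimates, as $r\to0$ it converges locally uniformly to the unique solution in this class of
\[
-\nabla\cdot b_*\nabla w=\nabla\cdot(p\one_{B_1}),\qquad b_*=A_1(x_0)\one_{B_1}+A_0(x_0)\one_{\R^d\setminus B_1}.
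\]
The function $w$ does not depend on $y_0$. It is nonzero, and it is odd by uniqueness. We can therefore choose $y_0$ so that $w(y_0)$ has either sign. Since $u_{b_r}(x_0)-u_0(x_0)=r(w(y_0)+o(1))$, taking $r=2t/w(y_0)>0$ and using the monotonicity in Theorem \ref{th:sol}(b) finishes the proof.
\end{proof}

For $d=2$ the LDP for $u_\eps(x_0)$ holds by Theorem \ref{th:sol}, but we do not determine the order of its rate function near the zero.

\section{Proof of the Gaussian corrector result}\label{s:proof}

We now prove Theorem \ref{th:corr}. By linearity we may assume $|\mathbf f|,|\mathbf g|\leq1$. Solutions are extended by zero outside $D$, and $P$ is the product law of $\theta$.

\subsection{A deterministic gradient estimate}

\begin{lemma}\label{le:cz}
There are $\delta>0$ and $C$, depending only on $d,\nu_1,\nu_2,D,\varpi$, with the following property. Let $a:\R^d\to\cM$ satisfy $\cE_K(a,A_0(x_K))\leq\delta$ for every cube $K$ of a grid of side $\kappa\leq\delta^2/5$. Then
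\[
\sum_K|K|\,\|\nabla u_a\|_K^8\leq C.
\]
\end{lemma}

\begin{proof}
Write $u=u_a$, $\rho=\kappa/\delta$ and $F(x)=\|\nabla u\|_{B_\rho(x)}$.

\medskip\noindent\emph{Step 1.} There is $N=N(d,\nu_1,\nu_2)\geq1$ such that, for each $\eta>0$, some $\delta<d^{-1/2}$ ensures
\begin{equation}\label{eq:approx}
\|(F-Nm)_+\|_{B_r(x)}^2\leq\eta m^2
\end{equation}
whenever $\rho\leq r\leq\delta$ and $m\geq\max(\delta^{-1},\|\nabla u\|_{B_{4r}(x)})$.

Suppose this fails along a sequence $\delta_n\to0$, with data $x_n,r_n,m_n,\rho_n$. We allow $a$, $\mathbf f$ and $A_0$ to vary with $n$, the last with a fixed modulus of continuity. The balls $B_{4r_n}(x_n)$ must meet $D$. Rescale by setting $w_n(y)=u(x_n+r_ny)/(r_nm_n)$ and $a_n(y)=a(x_n+r_ny)$. Then $\|\nabla w_n\|_{B_4}\leq1$, and
\[
-\nabla\cdot a_n\nabla w_n=\nabla\cdot\mathbf f_n\ \text{ in }D_n:=(D-x_n)/r_n,\qquad|\mathbf f_n|\leq\delta_n.
\]
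Along a subsequence $A_0(x_n)\to M$. The rescaled grid has side at most $\delta_n$, so Lemma \ref{le:glue} applies on $B_3$ with the optimal pairs and $b=M$.

Since $D$ is $C^1$, we may assume that $D_n$ converges to a set $\Pi$ which is $\R^d$ or an open half-space. This means that compact subsets of $\Pi$ eventually lie in $D_n$, and compact sets disjoint from $\overline\Pi$ eventually miss $D_n$. If $\overline{B_3}\subset\Pi$, subtract from $w_n$ its mean on $B_3$. Otherwise $w_n$ vanishes on a fixed ball in $B_4$ for large $n$. In both cases a subsequence satisfies $w_n\rightharpoonup w$ in $H^1(B_3)$, and $\chi w_n\in H^1_0(D_n)$ for $\chi\in C_c^\infty(B_3)$.

By (H2), applied locally in $\Pi\cap B_3$, we have $a_n\nabla w_n\rightharpoonup M\nabla w$ in $L^2(B_3)$. So $w$ is $M$-harmonic in $\Pi\cap B_3$ and vanishes outside $\Pi$. Interior and flat boundary estimates for constant coefficients give $|\nabla w|\leq C_1(d,\nu_1,\nu_2)$ on $B_{5/2}$.

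Take $\chi\in C_c^\infty(B_{5/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_2$. Testing the equations with $\chi w_n$ and $\chi w$ gives
\[
\int\chi\,a_n\nabla w_n\cdot\nabla w_n\to-\int w\,M\nabla w\cdot\nabla\chi=\int\chi\,M\nabla w\cdot\nabla w.
\]
Choose $\zeta\in C^\infty_c(\Pi\cap B_3;\R^d)$ with $|\zeta|\leq C_1$, close to $\nabla w$ in $L^2(B_{5/2})$. By Lemma \ref{le:glue}(b) we can arrange that $\int_{B_2}|\nabla w_n-W_n\zeta|^2\leq\eta|B_1|$ for large $n$.

Put $s=\rho_n/r_n\leq1$. The rescaled grid cubes have diameter at most $s$. So Lemma \ref{le:E}(a) gives $\|W_n\zeta\|_{B_s(y)}\leq N$ for $y\in B_1$, with $N=N(d,\nu_1,\nu_2)$. Therefore
\[
\int_{B_1}\big(\|\nabla w_n\|_{B_s(y)}-N\big)_+^2\,dy\leq\int_{B_1}\|\nabla w_n-W_n\zeta\|^2_{B_s(y)}\,dy\leq\eta|B_1|.
\]
This is \eqref{eq:approx} after rescaling, a contradiction.

\medskip\noindent\emph{Step 2.} By the energy estimate there is a constant $m_1\geq1/\delta$ such that $\|\nabla u\|_{B_r(x)}<m_1$ for all $x$ and all $r\geq\delta/5$. Let $m\geq m_1$. If $F(x)>m$, there is a largest radius $r_x$ with $\|\nabla u\|_{B_{r_x}(x)}=m$, and $\rho<r_x<\delta/5$. By Vitali's lemma, there are disjoint balls $B^i$ of this kind whose fivefold dilates cover $\{F>m\}$. Each dilate satisfies \eqref{eq:approx}, so
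\[
\int_{\{F>2Nm\}}F^2\leq4\int(F-Nm)_+^2\leq4\cdot5^d\,\eta\sum_im^2|B^i|.
\]
For $z\in B^i$, the set $B^i\cap B_\rho(z)$ contains a ball of radius $\rho/2$. By Fubini's theorem, $m^2|B^i|=\int_{B^i}|\nabla u|^2\leq2^d\int_{B^i}F^2$. With $c_d^2=2^{-d-1}$, this implies $m^2|B^i|\leq2^{d+1}\int_{B^i\cap\{F>c_dm\}}F^2$. We obtain
\[
\int_{\{F>2Nm\}}F^2\leq C_d\,\eta\int_{\{F>c_dm\}}F^2\qquad(m\geq m_1).
\]
Multiply by $6m^5$ and integrate over $m\geq m_1$ to get
\[
(2N)^{-6}\int F^8\leq m_1^6\int F^2+C_dc_d^{-6}\eta\int F^8.
\]
The function $F$ is bounded with compact support. Fixing $\eta$ small in terms of $d$ and $N$, we conclude that $\int F^8\leq C$. Finally $K\subset B_\rho(x)$ for $x\in K$, so $\|\nabla u\|_K\leq C\delta^{-d/2}F(x)$ there.
\end{proof}

\subsection{Gradient tails under a change of measure}

Write $u=u_\eps$, and let $v\in H_0^1(D)$ solve $-\nabla\cdot A_\eps^T\nabla v=g$. Let $\square_k=\eps(k+Q_1)$ and $\|\cdot\|_k=\|\cdot\|_{\square_k}$. Sums over $k$ run over the cells that meet $D$. The cell energies
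\[
e_k:=\|\nabla u\|_k^2+\|\nabla v\|_k^2\qquad\text{satisfy}\qquad\eps^d\sum_ke_k\leq C.
\]

\begin{lemma}\label{le:tail}
There is $\eps_0>0$ such that, if $\eps\leq\eps_0$ and $\mu$ is any law for $\theta$ with $\eps^d\Ent(\mu|P)\leq h$, then
\[
\eps^d\sum_k\E_\mu\big[e_k\one_{e_k>T}\big]\leq C\big(T^{-2}+h^{3/4}\big)\qquad\text{for all }T\geq1.
\]
\end{lemma}

\begin{proof}
The left side vanishes unless $T\leq C\eps^{-d}$, which we assume. Take $\delta$ from Lemma \ref{le:cz}. Take $c,L_0$ from Proposition \ref{pr:hom} for $\delta/2$, for both $A$ and $A^T$, on a compact neighborhood of $\overline D$. Let $L\geq L_0$ be the least integer with $e^{-cL^d/2}\leq T^{-3}$. Then $L^d\leq C(1+\log T)$, so $\kappa:=\eps L$ is as small as we wish when $\eps_0$ is small.

Call a cube $K$ of the grid $\kappa\Z^d$ \emph{bad} if it meets $D$ and either $\cE_K(A_\eps,A_0(x_K))$ or $\cE_K(A_\eps^T,A_0(x_K)^T)$ exceeds $\delta$. Under $P$ these events are independent. By Lemma \ref{le:E}(b), each has probability at most $2e^{-cL^d}$. If $n$ is the number of bad cubes, \eqref{eq:ent} gives
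\[
\tfrac c2L^d\,\E_\mu n\leq\eps^{-d}h+\log\E e^{cL^dn/2}\leq\eps^{-d}h+C\kappa^{-d}T^{-3}.
\]
So the total volume $V=\kappa^dn$ of the bad cubes satisfies $\E_\mu V\leq C(h+T^{-3})$.

Replace $A_\eps$ by $A_0(x_K)$ on each bad cube and on each cube that misses $D$. Let $\tilde u,\tilde v$ be the resulting solutions and $\tilde e_k$ their cell energies. Lemma \ref{le:cz} applies to both. Since $\|\cdot\|_k^2\leq L^d\|\cdot\|_K^2$ when $\square_k\subset K$, it gives $\eps^d\sum_k\tilde e_k^{\,4}\leq CL^{4d}$. Let $e_k'$ be the cell energies of the pair $(u-\tilde u,v-\tilde v)$. By the energy estimate, H\"older's inequality and Lemma \ref{le:cz},
\[
\eps^d\sum_ke'_k\leq C\sum_{K\text{ bad}}|K|\big(\|\nabla\tilde u\|_K^2+\|\nabla\tilde v\|_K^2\big)\leq CV^{3/4}.
\]
From $e_k\leq2\tilde e_k+2e_k'$ we get $e_k\one_{e_k>T}\leq2(e_k-T/2)_+\leq CT^{-3}\tilde e_k^{\,4}+4e_k'$. By Jensen's inequality, the sum in the lemma is at most
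\[
C(1+\log T)^4T^{-3}+C(h+T^{-3})^{3/4}\leq C(T^{-2}+h^{3/4}).\qedhere
\]
\end{proof}

For $\lambda\neq0$ put
\[
\Theta(e):=e\min(e,|\lambda|^{-1})=\int_0^{1/|\lambda|}e\one_{e>s}\,ds.
\]
For $1\leq T\leq1/|\lambda|$ we have $\Theta(e)\one_{e>T}=Te\one_{e>T}+\int_T^{1/|\lambda|}e\one_{e>s}\,ds$. Lemma \ref{le:tail} therefore gives
\begin{equation}\label{eq:Theta}
\eps^d\sum_k\E_\mu\big[\Theta(e_k)\one_{e_k>T}\big]\leq C\Big(\frac1T+\frac{h^{3/4}}{|\lambda|}\Big).
\end{equation}

\subsection{Changing one cell}

Put $Y=\eps^{-d}X_\eps$, and let $\theta^{k,t}$ be $\theta$ with $\theta_k$ replaced by $t$. For coefficients $a,a'$ that differ only on $\square_k$, an open set $U$, and $p,q\in L^2(\square_k;\R^d)$, define
\[
\cB_U(p,q):=-\frac1{|\square_k|}\int_{\square_k}q\cdot(a'-a)(p+\nabla z),
\]
where $z\in H^1_0(U)$ solves $-\nabla\cdot a'\nabla z=\nabla\cdot((a'-a)p)$. We have $\|\nabla z\|_{L^2}\leq C\|p\|_{L^2(\square_k)}$. So $|\cB_U(p,q)|\leq C\|p\|_k\|q\|_k$, and this bilinear form is Lipschitz in $(a,a')$ for the uniform norm.

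Take $a=A_\eps(\theta)$, $a'=A_\eps(\theta^{k,t})$, $U=D$ and $p=\nabla u$. Then $u+z$ is the solution for $a'$, and $\langle g,z\rangle=\int\nabla v\cdot a\nabla z=-\int\nabla v\cdot(a'-a)\nabla(u+z)$. Hence
\begin{equation}\label{eq:sens}
Y(\theta^{k,t})-Y(\theta)=\cB_D(\nabla u,\nabla v),\qquad\operatorname*{osc}_tY(\theta^{k,t})\leq Ce_k(\theta).
\end{equation}

\begin{remark}\label{re:pos}
For the medium \eqref{eq:checker} and $g=f\neq0$, \eqref{eq:sens} gives $\partial Y/\partial\theta_k=-\|\nabla u\|_k^2$. By the bound on $\nabla z$, this changes by at most a constant factor when $\theta_k$ varies. Independence and Cauchy--Schwarz give
\[
\Var Y\geq\sum_k\Var\E[Y|\theta_k]\geq c\sum_k(\E\|\nabla u\|_k^2)^2\geq c\,\eps^{-d}.
\]
So $\sigma>0$ in this case.
\end{remark}

\subsection{Proof of Theorem \ref{th:corr}(a)}

Let $P_\lambda$ be the law with density proportional to $e^{\lambda Y}$ with respect to $P$. Then
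\[
h(\lambda):=\eps^d\Ent(P_\lambda|P)=\lambda\Lambda_\eps'(\lambda)-\Lambda_\eps(\lambda)<\infty.
\]
Under $P_\lambda$, the conditional law $\pi_k$ of $\theta_k$ given the other cells is proportional to $e^{\lambda Y(\theta^{k,t})}\pi(dt)$. The tensorization inequality for product measures \cite[Chapter 4]{BLM} states that
\[
\Ent(P_\lambda|P)\leq\sum_k\E_{P_\lambda}\Ent(\pi_k|\pi).
\]
Tilting a law by a function of oscillation $o$ costs entropy at most $\min(o,o^2)$. By \eqref{eq:sens},
\[
h(\lambda)\leq C\lambda^2\,\eps^d\sum_k\E_{P_\lambda}\Theta(e_k).
\]
If $|\lambda|\geq1$, then $\Theta(e)\leq e$ and the right side is at most $C\lambda^2$. If $|\lambda|\leq1$, then \eqref{eq:Theta} with $T=1$ gives $h\leq C\lambda^2+C|\lambda|h^{3/4}$, and Young's inequality gives $h\leq C\lambda^2+C\lambda^4$. In both cases
\begin{equation}\label{eq:h}
h(\lambda)\leq C\lambda^2.
\end{equation}
Now $(\Lambda_\eps(\lambda)/\lambda)'=h(\lambda)/\lambda^2$, and $\Lambda_\eps(\lambda)/\lambda\to0$ as $\lambda\to0$. Integrating proves (a). \qed

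\subsection{Proof of Theorem \ref{th:corr}(b)}

\subsubsection{Interpolation and truncation}

Let $\theta\sim P_\lambda$ and $\theta'\sim P$, and let $\tau_k$ be uniform on $[0,1]$, all independent. In this subsection $\mathbf E$ is the expectation over these variables. For $s\in[0,1]$, let $\theta^s_k=\theta_k$ if $\tau_k\leq s$ and $\theta^s_k=\theta_k'$ otherwise. The passage from $\theta$ to $\theta^s$ is a Markov kernel that preserves $P$, so it does not increase relative entropy. By \eqref{eq:h},
\begin{equation}\label{eq:hs}
\eps^d\Ent(\text{law of }\theta^s\,|\,P)\leq C\lambda^2\qquad(0\leq s\leq1).
\end{equation}

Put $\phi_k(t)=Y(\theta^{k,t})$ and $\psi_k(t)=Y((\theta^s)^{k,t})$. Differentiate the polynomial $s\mapsto\mathbf EY(\theta^s)$, and condition its $k$th term on all variables with index other than $k$. This gives
\[
\Lambda_\eps'(\lambda)=\eps^d\,\mathbf E[Y(\theta)-Y(\theta')]=\int_0^1\eps^d\sum_k\mathbf E\,d_k(\lambda)\,ds,
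\]
where
\[
d_k(r):=\frac{\int\psi_ke^{r\phi_k}\,d\pi}{\int e^{r\phi_k}\,d\pi}-\int\psi_k\,d\pi.
\]
By \eqref{eq:sens}, $\phi_k$ and $\psi_k$ have oscillation at most $Cm_k$, where $m_k=\max(e_k(\theta),e_k(\theta^s))$. The first two derivatives of $d_k$ are centered moments of order two and three under a tilted law. So, for all $r$,
\[
|d_k(r)|\leq Cm_k,\qquad|d_k'(r)|\leq C_2m_k^2,\qquad|d_k''(r)|\leq Cm_k^3.
\]

Let $c_k=d_k'(0)=\Cov_\pi(\phi_k,\psi_k)$. Let $[\,\cdot\,]_T$ be the nearest-point map onto $[-C_2T^2,C_2T^2]$, where $1\leq T\leq1/|\lambda|$. If $m_k\leq T$, then $[c_k]_T=c_k$ and $|d_k(\lambda)/\lambda-c_k|\leq C|\lambda|T^3$. If $m_k>T$, then both $|d_k(\lambda)/\lambda|$ and $|[c_k]_T|$ are at most $C\Theta(m_k)$. Also, $\Theta(m_k)\one_{m_k>T}$ is at most the sum of the same expressions for $e_k(\theta)$ and $e_k(\theta^s)$. Define
\[
\Sigma_T(\eps,\lambda):=\int_0^1\eps^d\sum_k\mathbf E[c_k]_T\,ds.
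\]
Then \eqref{eq:Theta} and \eqref{eq:hs} give
\begin{equation}\label{eq:trunc}
\Big|\frac{\Lambda_\eps'(\lambda)}\lambda-\Sigma_T(\eps,\lambda)\Big|\leq C\big(|\lambda|T^3+T^{-1}+|\lambda|^{1/2}\big).
\end{equation}

\begin{lemma}\label{le:lln}
For each $T\geq1$, $\Sigma_T(\eps,\lambda)$ has a finite limit as $(\eps,\lambda)\to(0,0)$.
\end{lemma}

Assume the lemma for the moment. By \eqref{eq:trunc}, the upper and lower limits of $\Lambda'_\eps(\lambda)/\lambda$ as $(\eps,\lambda)\to(0,0)$ are finite and differ by at most $C/T$, for every $T$. So the limit exists; call it $\sigma^2$. Sending $\lambda\to0$ first shows that $\Lambda''_\eps(0)=\eps^{-d}\Var X_\eps\to\sigma^2$. Integrating in $\lambda$ shows that $\Lambda_\eps(\lambda)/\lambda^2\to\sigma^2/2$. This is Theorem \ref{th:corr}(b).

\subsubsection{Proof of Lemma \ref{le:lln}}

We replace $c_k$ by a quantity that depends on one block of cells only. Fix $\eta\in(0,1)$. Let $v_0$ be the solution of the adjoint problem with coefficient $A_0^T$. Choose $\zeta,\zeta^*\in C_c^\infty(D;\R^d)$ within $\eta$ of $\nabla u_0,\nabla v_0$ in $L^2(D)$.

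For an integer $L$, the \emph{blocks} are the cubes $K$ of the grid $\eps L\Z^d$ contained in $D$. Suppose that $|\Psi_K|\leq1$, that $\Psi_K$ depends only on the cells in $K$, and that $\eps^d\Ent(\mu|P)\leq h$. Since $P$ is a product measure, the relative entropies of the block marginals of $\mu$ sum to at most $\Ent(\mu|P)$. Pinsker's inequality and Cauchy--Schwarz then give
\begin{equation}\label{eq:pinsker}
\sum_K|K|\,\big|\E_\mu\Psi_K-\E_P\Psi_K\big|\leq C(L^dh)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 1: local gradients.}
On a block $K$ let $a_K=A(x_K,\cdot/\eps)$. Let $W_K$ and $W_K^*$ be the optimal fields for $\cE_K(a_K,A_0(x_K))$ and $\cE_K(a_K^T,A_0(x_K)^T)$, and put
\[
\mathcal R:=\sum_K|K|\big(\cE_K(a_K,A_0(x_K))^2+\cE_K(a_K^T,A_0(x_K)^T)^2\big).
\]
Set $\hat p=W_K\zeta(x_K)$ and $\hat q=W_K^*\zeta^*(x_K)$ on $K$, and $\hat p=\hat q=0$ outside the blocks. Let
\[
\mathcal N:=\|\nabla u-\hat p\|_{L^2}^2+\|\nabla v-\hat q\|^2_{L^2}.
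\]
When $\eps L$ is small, $\mathcal N\leq C$ for every configuration, by Lemma \ref{le:E}(a).

Along any sequence of configurations with $\eps L\to0$ and $\mathcal R\to0$, Lemma \ref{le:glue} applies to $A_\eps$ and $A_\eps^T$, by (A1). Its part (b) applies with $U=V=D$ and $\chi=1$, because the energies equal $\langle f,u\rangle$ and $\langle g,v\rangle$. Hence there is $\delta'>0$, depending on $\eta,\zeta,\zeta^*$, such that $\mathcal N\leq C\eta^2$ whenever $\eps L\leq\delta'$ and $\mathcal R\leq\delta'$.

By Proposition \ref{pr:hom}, $\E_P\mathcal R\leq\delta'\eta^2/2$ for all large $L$, uniformly in $\eps$. For each such $L$, \eqref{eq:hs} and \eqref{eq:pinsker} give $\mathbf E\mathcal R(\theta^s)\leq\delta'\eta^2$ once $\lambda$ is small. By Markov's inequality, for small $\eps$ and $\lambda$,
\begin{equation}\label{eq:N}
\mathbf E\,\mathcal N(\theta^s)\leq C\eta^2\qquad(0\leq s\leq1).
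\end{equation}

\medskip\noindent\emph{Step 2: local sensitivities.}
For $\square_k\subset K$, let $\hat\cB$ be the form $\cB_K$ built from $a_K(\theta)$ and $a_K(\theta^{k,t})$. We claim that, for some $\gamma=\gamma(d,\nu_1,\nu_2)>0$,
\begin{equation}\label{eq:forms}
\begin{gathered}
|\cB_D(p,q)-\hat\cB(p,q)|\leq Cr_k\|p\|_k\|q\|_k,\\
r_k:=\varpi(\sqrt d\,\eps L)+\big(1+\dist(\square_k,\partial K)/\eps\big)^{-\gamma}.
\end{gathered}
\end{equation}
The first term in $r_k$ comes from freezing the coefficient on $K$. For the second, let $w$ be the difference of the functions $z$ for the domains $D$ and $K$. It is $a'$-harmonic in $K$, and $\|\nabla w\|_{L^2(K)}\leq C\|p\|_{L^2(\square_k)}$. By Meyers' estimate \cite{Me}, for some exponent above $2$, the mean of $|\nabla w|$ with that exponent on a ball is bounded by a constant times its quadratic mean on the double ball, provided the latter lies in $K$. With H\"older's inequality this gives
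\[
\|\nabla w\|_{L^2(\square_k)}\leq C\big(1+\dist(\square_k,\partial K)/\eps\big)^{-\gamma}\|\nabla w\|_{L^2(K)},
\]
and \eqref{eq:forms} follows. For cells outside the blocks, set $r_k=0$ and $\hat\cB=0$. We now fix $L$ so large that \eqref{eq:N} is available and $\eps^d\sum_kr_k^2\leq\eta^2$ for small $\eps$.

\medskip\noindent\emph{Step 3: local covariances.}
By \eqref{eq:sens}, $c_k$ is the covariance under $\pi(dt)$ of the two functions $t\mapsto\cB_D(\nabla u,\nabla v)$ belonging to $\theta$ and $\theta^s$. Define $\hat c_k$ in the same way from $\hat\cB(\hat p,\hat q)$. With sums over the two configurations $\theta$ and $\theta^s$, put
\begin{align*}
\Delta_k&:=r_k+\sum\big(\|\nabla u-\hat p\|_k+\|\nabla v-\hat q\|_k\big),\\
N_k&:=1+\sum\big(\|\nabla u\|_k+\|\nabla v\|_k+\|\hat p\|_k+\|\hat q\|_k\big).
\end{align*}
Bilinearity and \eqref{eq:forms} give $|c_k-\hat c_k|\leq C\Delta_kN_k^4$. The truncation is bounded and Lipschitz, so
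\[
\big|[c_k]_T-[\hat c_k]_T\big|\leq C_T|c_k-\hat c_k|^{1/4}\leq C_T\Delta_k^{1/4}N_k.
\]
We have $\eps^d\sum_kN_k^2\leq C$, and $\eps^d\sum_k\mathbf E\Delta_k^2\leq C\eta^2$ by \eqref{eq:N} and the choice of $L$. By H\"older's inequality, for small $\eps$ and $\lambda$,
\begin{equation}\label{eq:local}
\Big|\Sigma_T(\eps,\lambda)-\int_0^1\eps^d\sum_k\mathbf E[\hat c_k]_T\,ds\Big|\leq C_T\,\eta^{1/4},
\end{equation}
where $C_T$ does not depend on $\eta$ or $L$.

Average $[\hat c_k]_T$ over the cells of a block $K$ and over $s,\theta',\tau$. By scaling, the result is $\Psi(x_K,\theta|_K)$, for a function $\Psi$ that does not depend on $\eps$ or $\lambda$. It is bounded by $C_2T^2$, and it is continuous in its first argument by (A1), Proposition \ref{pr:hom} and Lemma \ref{le:E}(a). The integral in \eqref{eq:local} equals $\sum_K|K|\,\E_{P_\lambda}\Psi(x_K,\theta|_K)$. By \eqref{eq:h} and \eqref{eq:pinsker}, replacing $P_\lambda$ with $P$ changes it by at most $C_TL^{d/2}|\lambda|$. What remains is a Riemann sum, which converges to $\int_D\E_P\Psi(x,\cdot)\,dx$.

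The upper and lower limits of $\Sigma_T$ therefore differ by at most $2C_T\eta^{1/4}$. Since $\eta$ was arbitrary, Lemma \ref{le:lln} is proved, and with it Theorem \ref{th:corr}. \qed

\end{document}
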